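\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,amscd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Kc}{\mathcal{K}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Mc}{\mathcal{M}}
\newcommand{\Vc}{\mathcal{V}}
\newcommand{\Zc}{\mathcal{Z}}
\newcommand{\cen}{\mathfrak{Z}}
\newcommand{\HH}{\mathrm{HH}}
\newcommand{\HC}{\mathrm{HC}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\LTr}{\mathrm{LTr}}
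\newcommand{\Vect}{\mathrm{Vect}}
\newcommand{\Set}{\mathrm{Set}}
\newcommand{\Alg}{\mathrm{Alg}}
\newcommand{\Fun}{\mathrm{Fun}}
\newcommand{\RMod}{\mathrm{RMod}}
\newcommand{\md}{\text{-mod}}
\newcommand{\ot}{\otimes}
\newcommand{\simp}{\mathbf{\Delta}}

\begin{document}

\title{Hopf-cyclic coefficients over an arbitrary monoidal base}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\Cc$ be the category of modules over a Hopf algebra $H$ in the center of a monoidal category $\Bc$. We describe the Hochschild and cyclic homology categories of $\Cc$ by anti-Yetter-Drinfeld modules with coefficients in $\HH(\Bc)$. Shapiro obtained such a description for a rigid braided $\Bc$ and an invertible antipode, and we remove all three hypotheses. The description of $\HC(\Cc)$ always holds. That of $\HH(\Cc)$ requires the stability operator to be invertible, which is automatic when, and for vector spaces only when, the antipode is invertible. We also prove the localization theorem for all bialgebras in presentable $\infty$-categories, equivariantly for the circle action and with arbitrary coefficients. As an application we classify the simple stable anti-Yetter-Drinfeld modules over graded Radford biproducts.
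\end{abstract}

\medskip
{\it Mathematics Subject Classification:} 16E40, 16T05, 18C15, 18M15, 18N70, 19D55.

\tableofcontents

\section{Introduction}
Hopf-cyclic cohomology grew out of the work of Connes and Moscovici on transverse index theory \cite{CM}. Its coefficients are the stable anti-Yetter-Drinfeld modules of \cite{HKRS,JS} and their contramodule variants \cite{Brz}. These can be expressed through the monoidal category $\Cc$ of modules over the Hopf algebra: they give trace functors on $\Cc$ in the sense of Kaledin \cite{Kal}, see \cite{KS,Kow}. The representable trace functors form the cyclic homology category $\HC(\Cc)$. Dropping stability gives the Hochschild homology category $\HH(\Cc)$.

Suppose that the Hopf algebra $H$ itself lives in a monoidal category $\Bc$. One would like to compute $\HH(\Cc)$ in two steps, first finding $\HH(\Bc)$ and then accounting for $H$. Following earlier work in braided categories \cite{KP,Bar}, Shapiro \cite[Theorem 1.2]{Sh} achieved this with his localization theorem. For a rigid braided linear $\Bc$ and an invertible antipode, it gives an equivalence
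\begin{equation}\label{old}
aYD^H_{\HH(\Bc)}\simeq \HH(\Cc)
\end{equation}
that matches the stability operators. Rigidity is built into the statement, which uses the dual ${}^*H$ and the double dual functor. It excludes $k[x]$ and the positive parts of quantum enveloping algebras. The braiding excludes $\Bc=K\md$ for a general Hopf algebra $K$, which is the natural base for a Radford biproduct $R\#K$.

We determine how far \eqref{old} extends. No assumption on $\Bc$ is needed, provided that $H$ lies in its center. The method is to work with all trace functors, representable or not. The center acts on them from both sides, so both actions and coactions of $H$ make sense without duals. The antipode need not be invertible either, although the statement about $\HH(\Cc)$ then acquires a correction. For a bialgebra the description by an action and a coaction fails, but the form of \eqref{old} as a colimit of module categories survives, even in the derived setting.

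The analogue of \eqref{old} for Drinfeld centers is known for central Hopf algebras, see \cite{Bes}, \cite[Proposition 2.13]{BV} and \cite{Lau}. The center needs no duals in its definition and has no stability operator. For anti-centers, Halbig and Zorman \cite{HZ} treat Hopf monads on rigid categories that admit certain coends. Kobyzev and Shapiro \cite{KS} and Kowalzig \cite{Kow} treat Hopf algebroids, where the base is a category of bimodules.

\subsection{Conventions}
Outside Section \ref{sec:inf}, monoidal categories are locally small and, without loss of generality, strict. They need not be linear. For objects and morphisms of $\Bc$, juxtaposition means tensor product, composition is written $\circ$, and an object also denotes its identity. Thus $Xf\circ gY$ means $(\Id_X\ot f)\circ(g\ot\Id_Y)$. The letter $\Ec$ denotes a category with reflexive coequalizers, in which juxtaposition means composition. We write $H_\Bc\md$ for left $H$-modules in $\Bc$, and $\Vect$ for all vector spaces over a field $k$.

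\subsection{Organization of the paper}
Section \ref{sec:prelim} recalls central Hopf algebras and traces. Section \ref{sec:monad} describes the traces on the modules over any left Hopf monad. Section \ref{sec:loc} specializes to the monad $H\ot-$, which leads to the following notion, given in full in Definition \ref{def:ayd}.

\begin{definition}
An object of $aYD^H_{\HH(\Bc)}$ is an $M\in\HH(\Bc)$ whose trace functor $\Hom(-,M)$ carries an action and a coaction of $H$, related by \eqref{ayd}. It has a canonical endomorphism $\varsigma^H$, and it lies in $saYD^H_{\HH(\Bc)}$ if $\varsigma^H=\Id$.
\end{definition}

\begin{theorem}\label{thmA}
Let $\Bc$ be any monoidal category, $H$ any Hopf algebra in its center, and $\Cc=H_\Bc\md$. There is a fully faithful functor
$$\HH(\Cc)\to aYD^H_{\HH(\Bc)}$$
that carries $\varsigma$ to $\varsigma^H$. Its essential image consists of the objects with invertible $\varsigma^H$, and
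$$\HC(\Cc)\simeq saYD^H_{\HH(\Bc)}.$$
The functor is an equivalence if the antipode is invertible. For $\Bc=\Vect$ it is an equivalence only in that case.
\end{theorem}

This is the representable case of Theorem \ref{thm:main}, which allows traces with values in any $\Ec$, and so covers modules and contramodules at once. Section \ref{sec:inf} removes the antipode and passes to $\infty$-categories. There $\HH_\Mc(H)$ denotes the realization of a cyclic category whose $n$th term is $H^{\ot(n+1)}_\Mc\md$.

\begin{theorem}\label{thmB}
Let $H$ be any bialgebra in a presentably $\mathbb{E}_2$-monoidal $\infty$-category $\Zc$. For every $S^1$-equivariant $\HH(\Zc)$-module $\Mc$ there is an $S^1$-equivariant equivalence
$$\HH_\Mc(H)\simeq\HH(H_\Zc\md)\ot_{\HH(\Zc)}\Mc.$$
For every presentably monoidal $\Bc$ with a central action of $\Zc$, we have
$$\HH_{\HH(\Bc)}(H)\simeq\HH(H_\Bc\md)$$
equivariantly. If $H$ has an antipode, then $\HH_\Mc(H)$ is a full subcategory of the modules over a monad on $H_\Mc\md$ with underlying functor $[H,-]$. It contains all of them if the antipode is invertible.
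\end{theorem}

These are Theorems \ref{thm:bc} and \ref{thm:mon}. In that setting we construct the monad, but we do not present its modules by an explicit list of homotopies. Section \ref{sec:app} treats Radford biproducts, and the appendix records two standard lemmas.

\section{Some preliminaries}\label{sec:prelim}

\subsection{Hopf algebras in the center}\label{sec:hopf}
An object of the center $\cen(\Bc)$ is an object $Z\in\Bc$ with natural isomorphisms $c_X:ZX\to XZ$ such that $c_{XY}=Xc_Y\circ c_XY$. Let $(H,m,u,\Delta,\epsilon,S)$ be a Hopf algebra in $\cen(\Bc)$, with $S$ not necessarily invertible. A Hopf algebra in a category with braiding $\tau$ is an example, with $c_X=\tau_{H,X}$.

Let $\Cc=H_\Bc\md$. For a module $(V,\rho_V)$ put
$$\beta_V=\rho_VH\circ Hc_V\circ\Delta V:HV\to VH.$$
The tensor product of $\Cc$ is $VW$ with the action $\rho_{V\ot W}=V\rho_W\circ\beta_VW$. We regard each $X\in\Bc$ as a \emph{trivial} module via $\epsilon$. Then $\beta_X=c_X$, and the free module $LX$ is $H\ot X$. The maps $\Delta$, $\epsilon$ and $c_X:H\ot X\to X\ot H$ are $H$-linear.

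For an endomorphism $f$ of $H$ in $\cen(\Bc)$, and for $Y\in\Bc$ and $V\in\Cc$, put
$$\phi^f_{Y,V}=HY\rho_V\circ Hc_YV\circ(Hf\circ\Delta)YV:HYV\to HYV.$$
In $\Vect$ this is $h\ot y\ot v\mapsto h_1\ot y\ot f(h_2)v$. Associativity and coassociativity give $\phi^f\circ\phi^g=\phi^{f*g}$, where $*$ is convolution. So $\phi^{\Id}$ is invertible, with inverse $\phi^S$.

\subsection{Traces and the categories $\HH$ and $\HC$}
\begin{definition}
A \emph{lax trace} on a monoidal category $\Bc$ is a functor $G:\Bc\to\Ec$ with natural maps $t_{X,Y}:G(XY)\to G(YX)$ such that
$$t_{1,Y}=\Id,\qquad t_{XY,W}=t_{Y,WX}\,t_{X,YW}.$$
It is a \emph{trace} if $t$ is invertible. Put $\varsigma_X=t_{X,1}$, and call $G$ \emph{stable} if $\varsigma=\Id$. Lax traces, with the natural transformations that commute with $t$, form a category $\LTr(\Bc,\Ec)$.
\end{definition}

Since $t_{Y,X}t_{X,Y}=\varsigma_{XY}$, a lax trace is a trace if and only if $\varsigma$ is invertible.

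We let $\HH(\Bc)$ be the category of objects $M\in\Bc$ equipped with a trace structure on $\Hom(-,M):\Bc\to\Set^{op}$. Its morphisms are the morphisms of $\Bc$ that respect this structure. The stable objects form $\HC(\Bc)$. For a rigid $\Bc$ these are the categories used in \eqref{old}, with the same $\varsigma$; see \cite[Section 4.5]{Sh}.

The center acts on $\LTr(\Bc,\Ec)$ from both sides. For $Z\in\cen(\Bc)$ define
\begin{align*}
(G\cdot Z)(X)&=G(ZX),& t^{G\cdot Z}_{X,Y}&=t_{X,ZY}\,G(c_XY),\\
(Z\cdot G)(X)&=G(XZ),& t^{Z\cdot G}_{X,Y}&=G(Yc_X)\,t_{X,YZ}.
\end{align*}
The axioms follow from the naturality of $t$ and the formula for $c_{XY}$. Both actions preserve traces, and $c$ induces an isomorphism $G\cdot Z\simeq Z\cdot G$.

\section{Traces and Hopf monads}\label{sec:monad}
In this section $(T,\mu,\eta)$ is a bimonad on $\Bc$. Thus its category of modules $\Cc$ is monoidal, and the forgetful functor $U:\Cc\to\Bc$ is strict monoidal. We often omit $U$. Let $L$ be the free module functor, and let
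$$\phi_{Y,V}:L(YV)\to LY\ot V,\qquad \phi'_{V,Y}:L(VY)\to V\ot LY$$
be the module maps that extend $\eta_YV$ and $V\eta_Y$. We assume that $\phi$ is invertible, which means that $T$ is a left Hopf monad \cite{BLV}.

\subsection{Admissible functors}
Call $F:\Cc\to\Ec$ \emph{admissible} if it preserves the canonical coequalizers $LTV\rightrightarrows LV\to V$. Any functor that preserves reflexive coequalizers is admissible. In particular, so is $\Hom(-,M):\Cc\to\Set^{op}$.

\begin{lemma}\label{lem:adm}
The assignment $F\mapsto(FL,F(\mu))$ is an equivalence from admissible functors to pairs consisting of $G:\Bc\to\Ec$ and $a:GT\to G$ with
\begin{equation}\label{act}
a_XG(\eta_X)=\Id,\qquad a_Xa_{TX}=a_XG(\mu_X).
\end{equation}
The map $q_V=F(\rho_V):G(V)\to F(V)$ is natural in $V\in\Cc$ and is the coequalizer of $a_V$ and $G(\rho_V)$. Also $q_{LX}=a_X$. If $\tilde f:LX\to V$ extends $f:X\to V$, then $F(\tilde f)=q_VG(f)$.
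\end{lemma}
\begin{proof}
Given $(G,a)$, let $F(V)$ be the coequalizer of $a_V$ and $G(\rho_V)$, which have the common section $G(\eta_V)$. The fork $G(TTX)\rightrightarrows G(TX)\to G(X)$ is split by $G(\eta_X)$ and $G(T\eta_X)$. Hence $a$ identifies $FL$ with $G$. Under this identification $F$ sends the canonical presentation of $V$ to the coequalizer that defines $F(V)$. So $F$ is admissible and the two constructions are inverse. The last claim follows from $\tilde f=\rho_V\circ Lf$.
\end{proof}

Fix corresponding $F$ and $(G,a)$, and put
$$j_{Y,V}=F(\phi_{Y,V})=q_{LY\ot V}G(\eta_YV),\qquad j'_{V,Y}=F(\phi'_{V,Y})=q_{V\ot LY}G(V\eta_Y).$$
The map $j$ is invertible, and the naturality of $q$ gives
\begin{equation}\label{qj}
q_{LY\ot V}=j_{Y,V}\,a_{YV}\,G(\phi^{-1}_{Y,V}).
\end{equation}

\subsection{Relative traces}
\begin{definition}
A \emph{relative trace structure} on $G$ is a family of maps $\theta_{V,Y}:G(VY)\to G(YV)$, natural in $V\in\Cc$ and $Y\in\Bc$, such that
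$$\theta_{1,Y}=\Id,\qquad\theta_{V\ot W,Y}=\theta_{W,YV}\,\theta_{V,WY}.$$
It is \emph{compatible} with $a$ if, for all $V$ and $Y$,
\begin{equation}\label{compat}
\theta_{V,Y}\,a_{VY}=a_{YV}\,G(\phi^{-1}_{Y,V})\,\theta_{V,TY}\,G(\phi'_{V,Y}).
\end{equation}
\end{definition}

For any relative trace structure and any $V,W\in\Cc$, consider the two maps $G(T(VW))\to F(W\ot V)$ given by
$$P_{V,W}=q_{W\ot V}\,\theta_{V,W}\,a_{VW},\qquad Q_{V,W}=q_{W\ot V}\,\theta_{V,W}\,G(\rho_{V\ot W}).$$
They are natural in $V,W\in\Cc$. They agree exactly when $q_{W\ot V}\theta_{V,W}$ factors through $q_{V\ot W}$.

\begin{lemma}\label{lem:PQ}
Let $V\in\Cc$ and let $f:V'\to V$ be a morphism in $\Bc$. The following are equivalent.
\begin{enumerate}
\item[(i)] For all $W\in\Cc$, the maps $P_{V,W}$ and $Q_{V,W}$ agree after precomposition with $G(T(fW))$.
\item[(ii)] For all $Y\in\Bc$, equation \eqref{compat} holds after precomposition with $G(T(fY))$.
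\end{enumerate}
\end{lemma}
\begin{proof}
By the naturality of $a$ and $\theta$, and by \eqref{qj},
\begin{align*}
P_{V,LY}\,G(T(V\eta_Y))&=j_{Y,V}\,\theta_{V,Y}\,a_{VY},\\
Q_{V,LY}\,G(T(V\eta_Y))&=j_{Y,V}\,a_{YV}\,G(\phi^{-1}_{Y,V})\,\theta_{V,TY}\,G(\phi'_{V,Y}).
\end{align*}
Since $j$ is invertible, (i) implies (ii). Conversely, $\rho_W:LW\to W$ is a module map with the section $\eta_W$ in $\Bc$. Therefore
$$P_{V,W}=F(\rho_W\ot V)\,P_{V,LW}\,G(T(V\eta_W)),$$
and the same holds for $Q$. So (ii) implies (i).
\end{proof}

\begin{proposition}\label{prop:monad}
The relation
\begin{equation}\label{rel}
\iota_{V,W}\,q_{V\ot W}=q_{W\ot V}\,\theta_{V,W}
\end{equation}
is a bijection between lax trace structures $\iota$ on $F$ and compatible relative trace structures $\theta$ on $G$. It satisfies
\begin{equation}\label{theta}
j_{Y,V}\,\theta_{V,Y}=\iota_{V,LY}\,j'_{V,Y}.
\end{equation}
A morphism of admissible functors respects $\iota$ if and only if the corresponding morphism of pairs respects $\theta$.
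\end{proposition}
\begin{proof}
If $\theta$ is compatible, then $P=Q$ by Lemma \ref{lem:PQ}, so \eqref{rel} defines $\iota$. Since $q$ is an epimorphism, $\iota$ inherits naturality and the two axioms from $\theta$. Taking $W=LY$ in \eqref{rel} and precomposing with $G(V\eta_Y)$ gives \eqref{theta}. Thus $\iota$ determines $\theta$.

Now let $\iota$ be given, and define a natural family $\theta$ by \eqref{theta}. We have $q_{W\ot V}=F(\rho_W\ot V)j_{W,V}$ and $q_{V\ot W}=F(V\ot\rho_W)j'_{V,W}$. So the naturality of $\iota$ with respect to $\rho_W$ gives \eqref{rel}. Clearly $\theta_{1,Y}=\Id$. Using \eqref{rel} twice, and then the naturality of $\theta$ in its second argument, we get
\begin{align*}
j_{Y,V\ot W}\,\theta_{V\ot W,Y}&=\iota_{W,LY\ot V}\,\iota_{V,W\ot LY}\,q_{V\ot W\ot LY}\,G(VW\eta_Y)\\
&=q_{LY\ot V\ot W}\,\theta_{W,(TY)V}\,\theta_{V,W(TY)}\,G(VW\eta_Y)\\
&=j_{Y,V\ot W}\,\theta_{W,YV}\,\theta_{V,WY}.
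\end{align*}
So $\theta$ is a relative trace structure. By \eqref{rel} we have $P=Q$, so $\theta$ is compatible. The claim about morphisms follows from \eqref{rel} in one direction and from \eqref{theta} in the other.
\end{proof}

\section{The localization theorem}\label{sec:loc}
We return to Section \ref{sec:hopf} and take $T=H\ot-$. Then $\phi=\phi^{\Id}$ and $\phi'_{V,Y}=\beta_VY$, so Section \ref{sec:monad} applies.

\subsection{Anti-Yetter-Drinfeld modules}
An \emph{action} of $H$ on a lax trace $(G,t)$ is a right module structure $a:G\cdot H\to G$ in $\LTr(\Bc,\Ec)$. Explicitly, the natural maps $a_X:G(HX)\to G(X)$ satisfy \eqref{act} and
\begin{equation}\label{at}
t_{X,Y}\,a_{XY}=a_{YX}\,t_{X,HY}\,G(c_XY).
\end{equation}
A \emph{coaction} is a left comodule structure $\delta:G\to H\cdot G$. Explicitly, the natural maps $\delta_X:G(X)\to G(XH)$ satisfy
\begin{gather}
G(X\epsilon)\,\delta_X=\Id,\qquad \delta_{XH}\,\delta_X=G(X\Delta)\,\delta_X,\label{coact}\\
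\delta_{YX}\,t_{X,Y}=G(Yc_X)\,t_{X,YH}\,\delta_{XY}.\label{ct}
\end{gather}

\begin{definition}\label{def:ayd}
The category $aYD^H_{\LTr(\Bc,\Ec)}$ consists of the lax traces with an action and a coaction such that
\begin{equation}\label{ayd}
\delta_Y\,a_Y=a_{YH}\,G(\phi^S_{Y,H}\circ HYm)\,t_{H,HYH}\,G(\Delta YH)\,\delta_{HY}.
\end{equation}
Morphisms respect $t$, $a$ and $\delta$. The stability operator is
$$\varsigma^H_X=a_X\,t_{X,H}\,\delta_X.$$
The category $aYD^H_{\HH(\Bc)}$ consists of the $M\in\HH(\Bc)$ with such a structure on $\Hom(-,M):\Bc\to\Set^{op}$, and of the morphisms of $\Bc$ that respect it.
\end{definition}

\begin{example}\label{ex:vect}
Let $\Bc=\Ec=\Vect$ and $G=M\ot-$, with $t$ the flip. Then $M$ is a right module and a left comodule. For $n\in M$, \eqref{ayd} and $\varsigma^H$ read
$$(nh)_{-1}\ot(nh)_0=S(h_3)n_{-1}h_1\ot n_0h_2,\qquad\varsigma^H(n)=n_0n_{-1}.$$
These are the formulas of \cite{HKRS}. We denote this category by $aYD^H$.
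\end{example}

\subsection{Coactions as relative traces}
\begin{proposition}\label{prop:coact}
Relative trace structures $\theta$ on a functor $G:\Bc\to\Ec$ correspond bijectively to pairs consisting of a lax trace structure $t$ and a coaction $\delta$. Here $t$ is the restriction of $\theta$ to trivial modules, and
\begin{equation}\label{dict}
\delta_Y=\theta_{H,Y}\,G(uY),\qquad \theta_{V,Y}=G(Y\rho_V)\,t_{V,YH}\,\delta_{VY}.
\end{equation}
\end{proposition}
\begin{proof}
Let $\theta$ be given. Its restriction $t$ is a lax trace structure. The counit axiom for $\delta$ follows from the $H$-linearity of $\epsilon$. The $H$-linearity of $\Delta$ gives
$$G(Y\Delta)\,\delta_Y=\theta_{H\ot H,Y}\,G(uuY)=\theta_{H,YH}\,\theta_{H,HY}\,G(uuY)=\delta_{YH}\,\delta_Y.$$
For trivial $X$, the $H$-linearity of $c_X$ gives \eqref{ct}:
\begin{align*}
\delta_{YX}\,t_{X,Y}&=\theta_{H,YX}\,t_{X,HY}\,G(XuY)=\theta_{X\ot H,Y}\,G(c_XY\circ uXY)\\
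&=G(Yc_X)\,\theta_{H\ot X,Y}\,G(uXY)=G(Yc_X)\,t_{X,YH}\,\delta_{XY}.
\end{align*}
Finally, $\rho_V:H\ot UV\to V$ is $H$-linear, so
$$\theta_{V,Y}=G(Y\rho_V)\,\theta_{H\ot UV,Y}\,G(uVY)=G(Y\rho_V)\,t_{V,YH}\,\delta_{VY}.$$

Conversely, let $(t,\delta)$ be given and define $\theta$ by \eqref{dict}. It is natural. It restricts to $t$ on trivial modules by the counit axiom, and $\theta_{H,Y}G(uY)=\delta_Y$ because $t_{1,YH}=\Id$. Using in turn naturality, \eqref{ct}, and \eqref{coact} together with the axiom for $t$, we find
\begin{align*}
\theta_{W,YV}\,\theta_{V,WY}&=G(Y\rho_V\rho_W)\,t_{W,YHVH}\,\delta_{WYHV}\,t_{V,WYH}\,\delta_{VWY}\\
&=G(Y\rho_V\rho_W)\,t_{W,YHVH}\,G(WYHc_V)\,t_{V,WYHH}\,\delta_{VWYH}\,\delta_{VWY}\\
&=G(Y\rho_V\rho_W\circ YHc_VW\circ Y\Delta VW)\,t_{VW,YH}\,\delta_{VWY}.
\end{align*}
The last expression is $\theta_{V\ot W,Y}$.
\end{proof}

\begin{proposition}\label{prop:ayd}
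Let $a$ satisfy \eqref{act}, and let $\theta$ correspond to $(t,\delta)$. Then $\theta$ is compatible with $a$ if and only if \eqref{at} and \eqref{ayd} hold.
\end{proposition}
\begin{proof}
For a trivial module $X$ we have $\phi_{Y,X}=\Id$ and $\phi'_{X,Y}=c_XY$. So \eqref{compat} for $V=X$ is \eqref{at}. Next take $V=H$ and precompose \eqref{compat} with $G(HuY)$. Since $\beta_H\circ Hu=\Delta$, the result is
$$\delta_Y\,a_Y=a_{YH}\,G(\phi^S_{Y,H})\,\theta_{H,HY}\,G(\Delta Y),$$
which is \eqref{ayd} by \eqref{dict}. This proves necessity.

Assume \eqref{at} and \eqref{ayd}. By Lemma \ref{lem:PQ}, the first gives $P_{X,W}=Q_{X,W}$ for trivial $X$. So for such $X$ there are maps $\iota_{X,W}$ satisfying \eqref{rel}. By the same lemma with $f=u$, the second gives
$$P_{H,W}\,G(HuW)=Q_{H,W}\,G(HuW)\qquad\text{for all }W\in\Cc.$$
From $\theta_{LX,W}=t_{X,WH}\,\theta_{H,XW}$ we get $P_{LX,W}=\iota_{X,W\ot H}\,P_{H,X\ot W}$, and likewise for $Q$. Hence $P_{LX,W}$ and $Q_{LX,W}$ agree after precomposition with $G(HuXW)$. For any module $V$, naturality with respect to $\rho_V$ gives
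$$P_{V,W}=F(W\ot\rho_V)\,P_{LV,W}\,G(HuVW),$$
and likewise for $Q$. Thus $P=Q$, and $\theta$ is compatible by Lemma \ref{lem:PQ}.
\end{proof}

\begin{lemma}\label{lem:ind}
Let $G$ be a lax trace with a coaction. Then $(GU,\theta)$ is an admissible lax trace on $\Cc$. The corresponding lax trace on $\Bc$ is $G\cdot H$, with the action $G(mX)$.
\end{lemma}
\begin{proof}
The functor $U$ sends canonical presentations to split coequalizers, so $GU$ is admissible. The axioms for $\theta$ include those of a lax trace on $\Cc$. By \eqref{theta}, the induced structure on $GUL$ is $t_{X,HY}G(c_XY)$.
\end{proof}

\subsection{The equivalence}
\begin{theorem}\label{thm:main}
The assignment $F\mapsto G=FL$ is an equivalence from the admissible lax traces $\Cc\to\Ec$ to $aYD^H_{\LTr(\Bc,\Ec)}$. It identifies $\varsigma$ with $\varsigma^H$. Moreover:
\begin{enumerate}
\item[(a)] $F$ is stable if and only if $\varsigma^H=\Id$, and $F$ is a trace if and only if $\varsigma^H$ is invertible. If $F$ is a trace, so is $G$.
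\item[(b)] If $S$ is invertible and $G$ is a trace, then $F$ is a trace.
\item[(c)] If $S$ is not invertible and there is a conservative trace $\Bc\to\Ec$, then there is an $F$ that is not a trace although $G$ is.
\end{enumerate}
\end{theorem}
\begin{proof}
The equivalence is the combination of Lemma \ref{lem:adm} with Propositions \ref{prop:monad}, \ref{prop:coact} and \ref{prop:ayd}. Since $q_{LX}=a_X$ has the section $G(uX)$, equation \eqref{rel} gives
$$\iota_{LX,1}=a_X\,\theta_{LX,1}\,G(uX)=a_X\,t_{X,H}\,\theta_{H,X}\,G(uX)=\varsigma^H_X.$$

(a) A natural endomorphism of an admissible functor is invertible, or is the identity, as soon as it is so on free modules. This proves the first sentence. The second follows from $t_{X,Y}=\iota_{X,LY}F(c_XY)$, a case of \eqref{theta}.

(b) For an endomorphism $f$ of $H$ in $\cen(\Bc)$ put
$$r^f=\rho_V\circ fV\circ c_V^{-1}:VH\to V,\qquad \lambda^f=G(Yr^f)\,\delta_{YV}.$$
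By \eqref{ct} and \eqref{dict}, $\theta_{V,Y}=\lambda^{\Id}\,t_{V,Y}$. Let $f\star g=m\circ fg\circ c_H^{-1}\circ\Delta$. The naturality of $c^{-1}$ and the fact that $\Delta$ is a morphism in $\cen(\Bc)$ give
$$r^f\circ r^gH\circ V\Delta=r^{f\star g}.$$
So $\lambda^f\lambda^g=\lambda^{f\star g}$ and $\lambda^{u\circ\epsilon}=\Id$, by \eqref{coact}. Lemma \ref{lem:S} now shows that $\lambda^{\Id}$ and $j'_{V,Y}=F(\beta_VY)$ are invertible. Hence $\theta$ is invertible, and by \eqref{theta} so is every $\iota_{V,LY}$. It follows that $\varsigma_{LX\ot H}=\iota_{H,LX}\,\iota_{LX,H}$ is invertible. Via $u$ and $\epsilon$, the module $LX$ is a retract of $L(XH)\simeq LX\ot H$. So $\varsigma_{LX}$ is invertible, and (a) applies.

(c) Let $(G_0,t^0)$ be a conservative trace. Give $G_1=H\cdot G_0$ the coaction $G_0(X\Delta)$, and let $F=G_1U$ as in Lemma \ref{lem:ind}. Then $G=G_1\cdot H$ is a trace. On the other hand, \eqref{dict} gives
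$$\iota_{V,1}=G_0(\rho_VH\circ Hc_V)\,t^0_{V,H\ot H}\,G_0(V\Delta)=G_0(\beta_V)\,t^0_{V,H}.$$
For $V=H$ this is not invertible, by Lemma \ref{lem:S}.
\end{proof}

The hypothesis on $\Bc$ in (c) is mild. If $\Bc$ is balanced, with braiding $\tau$ and twist $\nu$, then its identity functor is a trace with $t_{X,Y}=\tau_{X,Y}\circ\nu_XY$. One can compose it with the Yoneda embedding to obtain coequalizers. Hopf algebras with non-invertible antipode exist already in $\Vect$ \cite{Tak}.

\begin{proof}[Proof of Theorem \ref{thmA}]
Take $\Ec=\Set^{op}$. If $F=\Hom_\Cc(-,M)$, then $G=\Hom_\Bc(-,UM)$. Conversely, let $G=\Hom_\Bc(-,M)$. By the Yoneda lemma, a map $a$ satisfying \eqref{act} is an $H$-module structure on $M$, and the coequalizer defining $F$ is $\Hom_\Cc(-,M)$. So the equivalence of Theorem \ref{thm:main} matches representable objects, and (a) and (b) give all but the last claim. For that claim use (c) with $G_0=\Hom(-,k)$. The resulting $G$ is represented by $(H\ot H)^*$.
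\end{proof}

\begin{remark}
If $\Bc$ is closed, a coaction on $\Hom(-,M)$ is a contraaction $[H,M]\to M$. If $\Bc$ is rigid and braided and $H\in\Bc$, then $H\cdot G\simeq G\cdot H$ is represented by ${}^*H\cdot M$. So $a$ and $\delta$ become actions of $H$ and ${}^*H$ on $M\in\HH(\Bc)$. They are extracted from an object of $\HH(\Cc)$ by the recipe of \cite[Section 4.6]{Sh}, which we have followed: restrict to trivial modules, and evaluate on the regular module. In this case Theorem \ref{thmA} is \eqref{old}.
\end{remark}

\begin{example}\label{ex:bi}
For bialgebras there is no description of this kind. Let $H$ be the bialgebra of functions on the monoid $\{1,e\}$ with $e^2=e$, so that $\Cc$ consists of the graded spaces $M_1\oplus M_e$. A lax trace structure on $\Hom(-,M)$ is determined by its values on pairs of simple objects. The unit axiom leaves only $\iota_{e,1},\iota_{e,e}\in\mathrm{End}(M_e)$, and the other axiom says that $\iota_{e,1}=\iota_{e,e}=\iota_{e,e}^2$. So the lax objects form $\Vect^3$, and $\HH(\Cc)=\Vect^2$. Neither is the module category of a four-dimensional algebra, since $4$ is not a sum of two or three positive squares. But actions of $H$ and $H^*$ related by a distributive law always amount to a module over such an algebra.
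\end{example}

\section{Bialgebras and the circle action}\label{sec:inf}
Despite Example \ref{ex:bi}, the localization theorem has a form that holds for all bialgebras. We prove it for $\infty$-categories, using \cite{HTT,HA}. Fix a presentably symmetric monoidal $\infty$-category $\Kc$, and let $\Vc$ be the symmetric monoidal $\infty$-category of $\Kc$-modules in $\mathrm{Pr}^L$. The choices $\Kc=\Vect$ and $\Kc=D(k)$ give presentable linear categories and presentable dg categories.

\subsection{The cyclic diagram}
For $\Bc\in\Alg(\Vc)$, let $\Bc^\natural:\Lambda^{op}\to\Vc$ be the cyclic bar construction. It is a symmetric monoidal functor of $\Bc$. Let $p:\Lambda^{op}\to BS^1$ be the map to the classifying space. The underlying object of the left Kan extension $p_!X$ of a cyclic object $X$ is its geometric realization over the simplex category $\simp$ \cite[Appendix B]{NS}. In this section we use the colimit definitions, as in \cite[Section 2.2]{Sh}:
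$$\HH(\Bc)=p_!\Bc^\natural\in\Fun(BS^1,\Vc),\qquad \HC(\Bc)=\varinjlim_{\Lambda^{op}}\Bc^\natural=\HH(\Bc)_{hS^1}.$$

\begin{lemma}\label{lem:p}
The functor $p_!$ is symmetric monoidal and preserves colimits, and the counit $p_!p^*\to\Id$ is an equivalence. The functor $\HH$ is symmetric monoidal and preserves geometric realizations.
\end{lemma}
\begin{proof}
As the left adjoint of the symmetric monoidal functor $p^*$, the functor $p_!$ is oplax symmetric monoidal. Its structure maps and the counit are equivalences on underlying objects, because $\simp^{op}$ is sifted and hence weakly contractible. Sifted colimits of algebras are computed in $\Vc$ and commute with tensor powers. This gives the last claim.
\end{proof}

Let $\Zc\in\Alg(\Alg(\Vc))$ be an $\mathbb{E}_2$-algebra. One of its multiplications is used to form modules and the other to form $\Zc^\natural$. Thus $\Zc^\natural$ and $\HH(\Zc)$ are algebras, and right $\Zc$-modules form a monoidal $\infty$-category $(\RMod_\Zc,\odot)$. The assignment $A\mapsto A_\Zc\md$, with extension of scalars, is a monoidal functor $\Alg(\Zc)\to\RMod_\Zc$ \cite[Section 4.8.5]{HA}. Moreover
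\begin{equation}\label{luriemod}
A_\Zc\md\ot_\Zc\Mc\simeq A_\Mc\md
\end{equation}
for every left $\Zc$-module $\Mc$ \cite[Theorem 4.8.4.6]{HA}. Restriction of scalars is right adjoint to extension, is $\Zc$-linear, and preserves colimits. Passing to right adjoints \cite{HHLN} therefore gives a monoidal functor $\Alg(\Zc)^{op}\to\RMod_\Zc$.

Let $H$ be a bialgebra in $\Zc$, that is, a coalgebra in $\Alg(\Zc)$. Then $\Dc=H_\Zc\md$ is an algebra in $\RMod_\Zc$, with product $\mu=\Delta^*$ and unit $\epsilon^*$; compare \cite{Bea}. Equivalently, $\Dc$ is a right $\Zc$-module in $\Alg(\Vc)$. So $\Dc^\natural$ is a right $\Zc^\natural$-module.

\begin{definition}
Let $\Mc$ be a left $\HH(\Zc)$-module in $\Fun(BS^1,\Vc)$. View $p^*\Mc$ as a $\Zc^\natural$-module via the unit $\Zc^\natural\to p^*\HH(\Zc)$. Put
$$\Cc_\bullet=\Dc^\natural\ot_{\Zc^\natural}p^*\Mc,\qquad\HH_\Mc(H)=p_!\Cc_\bullet,\qquad\HC_\Mc(H)=\varinjlim_{\Lambda^{op}}\Cc_\bullet.$$
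\end{definition}

Modules over $\HH(\Zc)$ are the coherent form of braided module categories \cite{BZBJ}. We take the equivariant ones as our replacement for the stable braided modules of \cite{Sh}.

The action of $\Zc^{\ot(n+1)}$ on $\Mc$ factors through the product $\Zc^{\ot(n+1)}\to\Zc$. So by \eqref{luriemod},
$$\Cc_n\simeq\Dc^{\odot(n+1)}\ot_\Zc\Mc\simeq H^{\ot(n+1)}_\Mc\md.$$
The faces $d_i^*$ with $i<n$ are restrictions along $\Delta$, and the degeneracies are restrictions along $\epsilon$. The last face first carries the last copy of $H$ around the circle. This is the coherent counterpart of the diagram in \cite[Section 4.1]{Sh}. The monoidal forgetful functor $\Dc\to\Zc$ induces a map from $\Cc_\bullet$ to $p^*\Mc$. Hence the simplicial operators preserve underlying objects in $\Mc$.

\subsection{Localization as base change}
A \emph{central action} of $\Zc$ on $\Bc\in\Alg(\Vc)$ is a left $\Zc$-module structure in $\Alg(\Vc)$. For example, one may take $\Bc=\Zc$. Given such an action, $\HH(\Bc)$ is an equivariant $\HH(\Zc)$-module. By \eqref{luriemod}, the algebra $\Dc\ot_\Zc\Bc$ is $H_\Bc\md$, with the tensor product induced by $\Delta$.

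\begin{theorem}\label{thm:bc}
For every bialgebra $H$ and every $\Mc$ there is a natural $S^1$-equivariant equivalence
$$\HH_\Mc(H)\simeq\HH(\Dc)\ot_{\HH(\Zc)}\Mc.$$
If $\Zc$ acts centrally on $\Bc$ and $\Cc=H_\Bc\md$, then
$$\HH_{\HH(\Bc)}(H)\simeq\HH(\Cc)\ \text{ equivariantly},\qquad\HC_{\HH(\Bc)}(H)\simeq\HC(\Cc).$$
\end{theorem}
\begin{proof}
Relative tensor products are realizations of bar constructions. By Lemma \ref{lem:p}, both $p_!$ and $\HH$ preserve them. Hence
$$p_!\Cc_\bullet\simeq\HH(\Dc)\ot_{\HH(\Zc)}p_!p^*\Mc.$$
The counit $p_!p^*\Mc\to\Mc$ is an equivalence, and it is $\HH(\Zc)$-linear by the triangle identity for $\Zc^\natural$. This proves the first claim. In the same way,
$$\HH(\Cc)=\HH(\Dc\ot_\Zc\Bc)\simeq\HH(\Dc)\ot_{\HH(\Zc)}\HH(\Bc),$$
which gives the second. Taking homotopy orbits gives the third.
\end{proof}

The model for this formula is the familiar base change for Hochschild homology over a commutative ring. It shows that $\HH_\Mc(H)$ depends on $H$ only through the $\Zc$-algebra $\Dc$, and that it preserves colimits in $\Mc$. In particular, every equivariant decomposition of the module $\HH(\Bc)$ decomposes $\HH(\Cc)$ and $\HC(\Cc)$.

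\subsection{The monad}
For $\alpha:[m]\to[n]$, write $\alpha^*:\Cc_n\to\Cc_m$ for the simplicial operator and $\alpha_*$ for its right adjoint. Let $\alpha^+:[m+1]\to[n+1]$ extend $\alpha$ by a new last vertex. Let $\simp_\top\subset\simp$ consist of the maps that preserve the last vertex. An antipode of $H$ means an antipode in the homotopy category of $\Zc$.

\begin{lemma}\label{lem:BC}
If $H$ has an antipode, then for $\alpha\in\simp_\top$ the mate
$$d_{n+1}^*\,\alpha^+_*\to\alpha_*\,d_{m+1}^*$$
is an equivalence. If the antipode is invertible, this holds for all $\alpha$.
\end{lemma}
\begin{proof}
Mates are compatible with composition. So it suffices to treat the codegeneracies and the cofaces $d^i:[n-1]\to[n]$. The codegeneracies and the cofaces with $i<n$ generate $\simp_\top$. Consider the square
$$\begin{CD}
\Cc_{n+1}@>{d^*_{n+1}}>>\Cc_n\\
@V{(\alpha^+)^*}VV @VV{\alpha^*}V\\
\Cc_{m+1}@>{d^*_{m+1}}>>\Cc_m.
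\end{CD}$$
The algebra $\Zc^{\ot(m+1)}$ receives compatible maps from the algebras $\Zc^\natural$ at all four corners. Extending scalars to it, we see that the square is obtained by applying $-\ot_{\Zc^{\ot(m+1)}}\Mc$ to an external product of $m+1$ squares in $\RMod_\Zc$, one for each slot of $\Cc_m$.

Each horizontal arrow in these squares is an identity or $\mu$. The functor $\mu$ has a left adjoint $\mu^L=(H\ot H)\ot_H-$ in $\RMod_\Zc$. Tensor products preserve such adjunctions and their mates. So the horizontal arrows above have left adjoints, and our mate is conjugate to the mate formed with those. It therefore suffices to check the latter in each of the $m+1$ squares.

Each of these squares has a pair of opposite identity sides, which makes the check trivial, with two exceptions. For $\alpha=d^0$ and $\alpha=d^n$, one of them is the associativity square of $\mu$. The mates are respectively
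$$\mu^L\mu\to(\Id\odot\mu)(\mu^L\odot\Id),\qquad \mu^L\mu\to(\mu\odot\Id)(\Id\odot\mu^L).$$
These functors are $\Zc$-linear and preserve colimits, so we may evaluate on the free module $H\ot H$. We get two maps $(H\ot H)\ot_H(H\ot H)\to H^{\ot3}$. With products taken in the algebra $H^{\ot 3}$, they send $(g\ot h)\ot(x\ot y)$ to
$$(g\ot\Delta h)(\Delta x\ot y)\qquad\text{and}\qquad(\Delta g\ot h)(x\ot\Delta y).$$

If $H$ has an antipode, then $\phi_{1,H}$ is an equivalence. So $\Delta^*(H\ot H)$ is the free module on $u\ot H$. This identifies the first map with $H\ot\phi_{1,H}$, an equivalence. If the antipode is invertible, then $\beta_H$ is an equivalence by Lemma \ref{lem:S}, applied in the homotopy category. So $\Delta^*(H\ot H)$ is also free on $H\ot u$. This identifies the second map, up to a braiding, with $\beta_H\ot H$.
\end{proof}

The monad in the next theorem is that of \cite{Sh2,Sh}. The proof is a one-sided variant of the descent theorem \cite[Theorem 4.7.5.2]{HA}. We write $[H,-]$ for the right adjoint of the action of $H$ on $\Mc$.

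\begin{theorem}\label{thm:mon}
Suppose that $H$ has an antipode. Then $\Ac=d_1^*d_{0*}$ is a monad on $\Cc_0=H_\Mc\md$, and the underlying object of $\Ac(M)$ in $\Mc$ is $[H,M]$. The category $\HH_\Mc(H)$ is the full subcategory of $\Ac$-modules for which the map $\gamma:d_{0*}M\to d_{1*}M$ adjoint to the action is an equivalence. If the antipode is invertible, every $\Ac$-module has this property.
\end{theorem}
\begin{proof}
Consider sections of the cocartesian fibration over $\simp^{op}$ classified by $\Cc_\bullet$. A section consists of objects $M_n\in\Cc_n$ and coherent maps $\alpha^*M_n\to M_m$. Call it \emph{cartesian at $\alpha$} if the adjoint $M_n\to\alpha_*M_m$ is an equivalence. A colimit in $\mathrm{Pr}^L$ is the limit along the right adjoints \cite[Section 5.5.3]{HTT}. So $\HH_\Mc(H)$ consists of the sections that are cartesian at every $\alpha$.

Let $\Lc$ consist of the sections that are cartesian on $\simp_\top$. Let $v_n:[0]\to[n]$ be the last vertex. By two-out-of-three, a section lies in $\Lc$ if and only if it is cartesian at each $v_n$. Since $[0]$ is initial in $\simp_\top$, the cartesian sections over $\simp_\top^{op}$ are exactly those of the form $N_n=v_{n*}N$ with $N\in\Cc_0$.

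The inclusion $i:\simp^{op}_\top\to\simp^{op}$ has the right adjoint $[n]\mapsto[n+1]$. By Lemma \ref{lem:kan}, restriction of sections along $i$ has a left adjoint, with $(i_!N)_n=d_{n+1}^*N_{n+1}$. For cartesian $N$, the adjoint structure maps of $i_!N$ are the mates of Lemma \ref{lem:BC}. So $i_!N\in\Lc$. Hence evaluation $\Lc\to\Cc_0$ at $[0]$ has a left adjoint, and the resulting monad is $d_1^*v_{1*}=d_1^*d_{0*}$.

Evaluation is conservative. Let $M^\bullet$ be a simplicial object of $\Lc$ such that $M_0^\bullet$ is split. Its realization $M$ among all sections is computed termwise. Split realizations are preserved by every functor, so $M_n\simeq|v_{n*}M_0^\bullet|\simeq v_{n*}M_0$. Thus $M\in\Lc$. By the Barr--Beck--Lurie theorem \cite[Theorem 4.7.3.5]{HA}, $\Lc$ is the category of $\Ac$-modules.

For $M\in\Lc$, the map $\gamma$ is $d_{0*}M_0\simeq M_1\to d_{1*}M_0$. So it is an equivalence if and only if $M$ is cartesian at $d^1:[0]\to[1]$. Every vertex of $[n]$ is the composite of $d^1$ with a map in $\simp_\top$. So in that case $M$ is cartesian at all vertices, and by two-out-of-three it is cartesian everywhere.

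If the antipode is invertible, then free $\Ac$-modules are cartesian everywhere by Lemma \ref{lem:BC}. Every $\Ac$-module is a realization of free ones that splits in $\Cc_0$. The functors $d_{0*}$ and $d_{1*}$ preserve this realization, so $\gamma$ is always an equivalence.

Finally, $d_1^*$ preserves underlying objects, and $\Delta^*(H\ot H)$ is the free $H$-module on $H$. For $N\in\Mc$ we therefore have
$$\mathrm{Map}_\Mc(N,d_{0*}M)\simeq\mathrm{Map}_{\Cc_0}\big(\Delta^*(H\ot H)\cdot N,M\big)\simeq\mathrm{Map}_\Mc(H\cdot N,M).$$
This identifies the underlying object of $\Ac(M)$ with $[H,M]$.
\end{proof}

\section{An application: Radford biproducts}\label{sec:app}
Let $K$ be a Hopf algebra over $k$ with bijective antipode, and let $R$ be a Hopf algebra in the Yetter-Drinfeld category of $K$. Then $R$ is a Hopf algebra in the center of $\Bc=K\md$, and $R_\Bc\md=(R\#K)\md$ as monoidal categories \cite{Maj}. In general this $\Bc$ is neither rigid nor braided.

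A linear cocontinuous endofunctor of $\Vect$ has the form $M\ot-$, and its only lax trace structure is the flip. In the present setting an admissible $F$ is linear and cocontinuous if and only if $FL$ is. So for any Hopf algebra $A$, Theorem \ref{thm:main} identifies $aYD^A$ with the linear cocontinuous lax traces $A\md\to\Vect$. Apply this to $K$ and to $R\#K$, and then apply Theorem \ref{thm:main} to $R$. This gives the following.

\begin{corollary}
The category $aYD^{R\#K}$ is equivalent, compatibly with stability operators and underlying vector spaces, to the category of objects of $aYD^K$ with an action and a coaction of $R$ that satisfy \eqref{ayd}.
\end{corollary}

The underlying vector space of $G\in aYD^K$ is $G(K)$. For a Yetter-Drinfeld module $Z$, the $K$-modules $Z\ot K$ and $K\ot Z$ are free on $Z$. So $G\cdot Z$ and $Z\cdot G$ both have underlying space $G(K)\ot Z$, and they are exact in each variable. Let $R_+=\ker\epsilon$. For $G\in aYD^{R\#K}$, define objects of $aYD^K$ by
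$$G^{co}=\ker(\delta-u\cdot G),\qquad GR_+=\mathrm{im}(G\cdot R_+\to G),\qquad G_R=G/GR_+.$$

The argument below is of highest weight type. For Yetter-Drinfeld modules it goes back to Radford \cite{Rad}; see also \cite{HS2}.

\begin{theorem}
Suppose that $R=R_0\oplus\cdots\oplus R_d$ is a graded Hopf algebra with $R_0=k$. Then $G\mapsto G^{co}$ is a bijection from the isomorphism classes of simple objects of $aYD^{R\#K}$ to those of $aYD^K$. A simple $G$ is stable if and only if $G^{co}$ is stable.
\end{theorem}
\begin{proof}
Since $R_+^{d+1}=0$, we have $G_R\neq0$ whenever $G\ne0$. We also have $G^{co}\neq0$ whenever $G\neq0$. Otherwise $\delta-u\cdot G:G\to R_+\cdot G$ would be injective, and so would all its iterates. But by coassociativity its $(d+1)$-fold iterate factors through the reduced coproduct $R_+\to R_+^{\ot(d+1)}$, which is zero.

Give $N\in aYD^K$ the trivial coaction, so that $\theta=t$. Let $I(N)=N\cdot R$ be the object that corresponds to the trace $NU$, as in Lemma \ref{lem:ind}. Then $I(N)_R\simeq N$, and $I(N)$ is stable if $N$ is. Suppose that $N\subset G^{co}$, and let $F$ correspond to $G$. By \eqref{dict} and \eqref{rel}, the composite $NU\to GU\to F$ is a morphism of lax traces. So the inclusion of $N$ extends to a morphism $I(N)\to G$.

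Let $N$ be simple. If a subobject $G'\subset I(N)$ is not contained in $I(N)R_+$, then it surjects onto $I(N)_R$. So $(I(N)/G')_R=0$ and $G'=I(N)$. Hence $I(N)$ has a unique simple quotient $\bar I(N)$, and $\bar I(N)_R\simeq N$.

Now let $G$ be simple. For every nonzero $N\subset G^{co}$ the map $I(N)\to G$ is onto. So $N$ surjects onto $G_R\ne0$. Applying this to the kernel of $G^{co}\to G_R$ shows that the kernel is zero. It follows that $G^{co}\simeq G_R$ is simple and that $G\simeq\bar I(G^{co})$. This proves the bijection.

If $G^{co}$ is stable, then so are $I(G^{co})$ and its quotient $G$. Conversely, on $G^{co}$ we have $\varsigma^R_X=a_X\,t_{X,R}\,G(Xu)=t_{X,1}$. So $G^{co}$ is stable if $G$ is.
\end{proof}

\begin{example}
Let $K=k\Gamma$ for any group $\Gamma$. An object of $aYD^K$ is a $\Gamma$-graded module on which $\Gamma$ permutes the degrees by conjugation. It is stable if each $g$ acts trivially in degree $g$. So the simple stable anti-Yetter-Drinfeld modules over $R\#k\Gamma$ are classified, independently of $R$, by pairs consisting of a conjugacy class $[g]$ and a simple $k[C_\Gamma(g)/\langle g\rangle]$-module.

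Over $\mathbb{C}$, the Taft algebra of dimension $n^2$ thus has $\sum_{a=1}^n\gcd(a,n)$ of them. For the prime values $n=p$ studied in \cite[Section 5]{Sh} this number is $2p-1$. The bosonization of the $12$-dimensional Fomin--Kirillov algebra over the symmetric group $S_3$ has $3+1+1=5$.
\end{example}

\section{Appendix}

\subsection{Invertibility of the antipode}
Keep the notation of Section \ref{sec:hopf}. Let $\Delta'=c_H^{-1}\circ\Delta$ and $f\star g=m\circ fg\circ\Delta'$.

\begin{lemma}\label{lem:S}
The following are equivalent: $S$ is invertible; $\Id_H$ is $\star$-invertible; every $\beta_V$ is invertible; $\beta_H$ is invertible.
\end{lemma}
\begin{proof}
The equivalence of the first two conditions is standard, and the $\star$-inverse of $\Id_H$ is then $S^{-1}$; see \cite{Maj} or \cite[Section 3.2]{HS}. Put $\psi^f_V=H\rho_V\circ(Hf\circ\Delta')V$. Then $\psi_V^f\circ\psi_V^g=\psi_V^{f\star g}$, and the naturality of $c$ gives $c_V^{-1}\circ\beta_V=\psi_V^{\Id}$. So the second condition implies the third, which implies the fourth.

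The map $f\mapsto\psi^f_H$ is a bijection onto the endomorphisms of $H\ot H$ in $\cen(\Bc)$ that are right $H$-linear and left $\Delta'$-colinear. The inverse of such an automorphism is again of this kind. So the fourth condition implies the second.
\end{proof}

\subsection{Kan extensions of sections}
\begin{lemma}\label{lem:kan}
Let $\mathcal{X}\to I$ be a cocartesian fibration, and let $i:J\to I$ have a right adjoint $r$ with counit $e$. Then restriction of sections along $i$ has a left adjoint $i_!$. The object $(i_!N)_x$ is the cocartesian transport of $N_{r(x)}$ along $e_x$. The structure maps of $i_!N$ are the transports of those of $N$.
\end{lemma}
\begin{proof}
The left adjoint is the relative left Kan extension \cite[Sections 4.3.1--4.3.3]{HTT}. Its value at $x$ is a relative colimit over $J\times_II_{/x}$. This category has the final object $(r(x),e_x)$, and a relative colimit over a point is a cocartesian transport.
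\end{proof}

\end{document}
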